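\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\e}{\varepsilon}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\dFD}{d_{FD}}

\title{A Short Proof of the Strong Equivalence of the Interleaving and Functional Distortion Metrics for Reeb Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Reeb graph records how the components of the level sets of a function appear, merge, split and vanish. Bauer, Munch and Wang proved that two metrics on Reeb graphs, the interleaving distance $d_I$ and the functional distortion distance $\dFD$, are strongly equivalent. We give a short, self-contained proof of this theorem with the optimal constants, $d_I\le \dFD\le 3d_I$. We read an interleaving as a pair of order preserving maps between components of interval preimages. The distortion bound then follows by joining three components and applying the interleaving to the result. The proof uses no smoothed graphs, no general selection theorem and no intermediate distance.
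\end{abstract}

\section{Introduction}

Collapsing each component of each level set of a real valued function to a point produces its Reeb graph. The construction comes from Morse theory \cite{Reeb} and is now a standard descriptor in shape analysis \cite{Biasotti}. Since measured functions carry errors, one needs to say when two Reeb graphs are close. The functional distortion distance $\dFD$ of Bauer, Ge and Wang \cite{BGW} asks for continuous maps between the graphs that nearly preserve function values and distances. The interleaving distance $d_I$ of de Silva, Munch and Patel \cite{dSMP} asks only for compatible maps between sets of components.

Bauer, Munch and Wang \cite{BMW} showed that the two distances differ by at most a constant factor. Their preprint proves $d_I\le\dFD\le 7d_I$, and the published version lowers $7$ to $3$. They obtain continuous maps from Michael's selection theorem \cite{Michael}, whose hypotheses take some work to verify, and then estimate how far the composites of these maps move points.

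The simplest earlier proof that we know is due to Bauer, Bjerkevik and Fluhr \cite[Section~3]{BBF}, who also show that the constant $3$ is optimal. They turn an interleaving into set valued maps by way of the smoothed graphs, and use a lemma on Reeb quotients to show that these maps preserve connectedness. They then build continuous maps edge by edge on a fine subdivision. After passing to an enlarged interleaving, they bound a third distance, the functional contortion distance, and a separate lemma compares that distance with $\dFD$. Ghosh, Munch and Wang \cite{GMW} recently adapted this strategy to cosheaves of mapper graphs, where they bound the distortion through round trips of the constructed maps.

In this paper we keep one ingredient of that proof, the edge-by-edge construction (Section~\ref{sec:selection}), and replace the others by a single observation. An interleaving $(\phi,\psi)$ sends each component $A$ of an interval preimage to a component $\phi A$ in the other graph. Call $A$ a \emph{witness} for the pair $(x,y)$ if $x\in A$ and $y\in\phi A$. Every pair matched by either of the two continuous maps has a narrow witness. Given two such pairs, we join their witnesses by a third component and apply $\phi$. This gives the distortion bound directly, with the optimal constant. The continuous maps are never composed or applied to a path in this estimate, and we use the cosheaf definition of $d_I$ for both inequalities, so smoothings and quotient spaces do not enter.

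Section~\ref{sec:relation} proves the theorem, relying on no result from the literature. Section~\ref{sec:bottleneck} recalls its consequence for persistence diagrams.

\section{Definitions}

\subsection{Reeb Graphs and Their Pieces}

A \emph{Reeb graph} $(\X,f)$ is a finite graph $\X$, viewed as a regular CW complex, with a continuous function $f:\X\to\R$ that is monotone on each edge. The \emph{height} of a path or an edge is the length of its image under $f$. For an interval $I$ with endpoints $a\le b$ we put $I^\e=(a-\e,b+\e)$.

\begin{definition}[Piece]
A \emph{piece} of $(\X,f)$ is a pair $A=(I,K)$, where $I$ is an open interval and $K$ is a path component of $f^{-1}(I)$. We say that $A$ lies \emph{over} $I$, call the length of $I$ the \emph{width} $w(A)$, and write $x\in A$ for $x\in K$. The set $\PP(\X)$ of pieces is ordered by
\[
(I,K)\le(I',K')\quad\Longleftrightarrow\quad I\subseteq I'\ \text{ and }\ K\subseteq K'.
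\]
\end{definition}

A nonempty path connected set $S\subseteq f^{-1}(I)$ is contained in exactly one piece over $I$, denoted $[S]_I$. Enlarging $S$ and $I$ can only increase $[S]_I$. If two pieces $A=(I,K)$ and $A'=(I',K')$ share a point, then $I\cup I'$ is an interval and $K\cup K'$ is path connected. Their \emph{join} $A\vee A'=[K\cup K']_{I\cup I'}$ therefore satisfies
\begin{equation}\label{eq:join}
A,A'\le A\vee A'\qquad\text{and}\qquad w(A\vee A')\le w(A)+w(A').
\end{equation}

\subsection{Interleaving Distance}

\begin{definition}[Interleaving Distance, \cite{dSMP}]\label{def:inter}
Let $\e\ge0$. An \emph{$\e$-interleaving} of $(\X,f)$ and $(\Y,g)$ is a pair of maps $\phi:\PP(\X)\to\PP(\Y)$ and $\psi:\PP(\Y)\to\PP(\X)$ such that
\begin{enumerate}
\item[(I1)] both maps send pieces over $I$ to pieces over $I^\e$, and so add $2\e$ to the width;
\item[(I2)] both maps are order preserving;
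\item[(I3)] $A\le\psi\phi A$ and $B\le\phi\psi B$ for all $A\in\PP(\X)$ and $B\in\PP(\Y)$.
\end{enumerate}
The \emph{interleaving distance} $d_I(f,g)$ is the infimum of the $\e$ for which an $\e$-interleaving exists.
\end{definition}

This is the usual cosheaf definition \cite[Section~4.1]{dSMP}, \cite[Section~2.2]{BMW}, written out on elements. Condition (I1) says that we have maps $\phi_I:\pi_0f^{-1}(I)\to\pi_0g^{-1}(I^\e)$ and $\psi_I:\pi_0g^{-1}(I)\to\pi_0f^{-1}(I^\e)$. Condition (I2) says that they are natural in $I$. Condition (I3) says that $\psi_{I^\e}\phi_I$ and $\phi_{I^\e}\psi_I$ are induced by the inclusion $I\subseteq I^{2\e}$. The same distance can also be described by maps into smoothed graphs \cite[Section~4]{dSMP}. Both descriptions are used in \cite{BMW}, one for each inequality; we need only the one above.

\subsection{Functional Distortion Distance}

For $x,x'\in\X$, let $d_f(x,x')$ be the infimum of the heights of paths from $x$ to $x'$. Equivalently,
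\begin{equation}\label{eq:df}
d_f(x,x')=\inf\{w(P)\mid P\in\PP(\X),\ x,x'\in P\}.
\end{equation}
Indeed, two points of a piece $P$ are connected by a path of height at most $w(P)$, and a path of height $h$ lies in a piece of any prescribed width greater than $h$. For disconnected graphs we use the conventions $\inf\emptyset=\infty$ and $|\infty-\infty|=0$.

\begin{definition}[Functional Distortion Distance, \cite{BGW}]
For continuous maps $\Phi:\X\to\Y$ and $\Psi:\Y\to\X$, put
\begin{align*}
C(\Phi,\Psi)&=\{(x,y)\in\X\times\Y\mid y=\Phi(x)\text{ or }x=\Psi(y)\},\\
D(\Phi,\Psi)&=\sup_{(x,y),(x',y')\in C(\Phi,\Psi)}\tfrac12\,\bigl|d_f(x,x')-d_g(y,y')\bigr|.
\end{align*}
The \emph{functional distortion distance} is
\[
\dFD(f,g)=\inf_{\Phi,\Psi}\ \max\bigl\{D(\Phi,\Psi),\ \|f-g\circ\Phi\|_\infty,\ \|g-f\circ\Psi\|_\infty\bigr\}.
\]
\end{definition}

\section{Order Preserving Maps and Continuous Selections}
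\label{sec:selection}

The following lemma supplies the continuous maps. It is the construction of \cite[Section~3.4]{BBF} stated for pieces, and it is close to the discrete version in \cite{GMW}. It can also be seen as a one-dimensional case of the classical carrier lemma \cite{Bjorner}.

\begin{lemma}\label{lem:selection}
Let $\phi:\PP(\X)\to\PP(\Y)$ be order preserving and let $\delta>0$. There is a continuous map $\Phi:\X\to\Y$ such that every $x\in\X$ lies in a piece $A$ with $w(A)\le\delta$ and $\Phi(x)\in\phi A$.
\end{lemma}

\begin{proof}
Subdivide $\X$ into finitely many edges of height at most $\delta/2$. For each vertex or closed edge $c$, let $A_c$ be the piece over $f(c)^{\delta/4}$ that contains $c$, so that $w(A_c)\le\delta$. For each vertex $v$ choose a point $\Phi(v)\in\phi A_v$. If $v$ is an end of the edge $e$, then $A_v\le A_e$, and hence $\Phi(v)\in\phi A_e$. As $\phi A_e$ is path connected, we can extend $\Phi$ over $e$ by a path in $\phi A_e$. Now $\Phi$ is continuous and maps every cell $c$ into $\phi A_c$.
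\end{proof}

\section{$\e$-Interleaving and Functional Distortion}
\label{sec:relation}

Fix Reeb graphs $(\X,f)$ and $(\Y,g)$. Lemmas~\ref{lem:easy} and~\ref{lem:hard} are the two halves of Theorem~\ref{thm:main}.

\subsection{The Easy Direction}

Here we follow \cite{BMW}, spelling out how the distortion term gives (I3).

\begin{lemma}\label{lem:easy}
$d_I(f,g)\le\dFD(f,g)$.
\end{lemma}

\begin{proof}
Let $\e>\dFD(f,g)$, and choose $\Phi,\Psi$ for which all three terms in the definition of $\dFD$ are less than $\e$. For a piece $A=(I,K)$ of $\X$, the set $\Phi(K)$ is path connected and lies in $g^{-1}(I^\e)$. Put $\phi A=[\Phi(K)]_{I^\e}$, and define $\psi$ from $\Psi$ in the same way. Then (I1) and (I2) hold.

For (I3), take $x\in A$. Both $(x,\Phi(x))$ and $(\Psi\Phi(x),\Phi(x))$ belong to $C(\Phi,\Psi)$, so a path of height less than $2\e$ connects $x$ to $\Psi\Phi(x)$. This path stays in $f^{-1}(I^{2\e})$ and ends in the piece $\psi\phi A$ over $I^{2\e}$. Hence $x\in\psi\phi A$. Thus $A\le\psi\phi A$, and symmetrically $B\le\phi\psi B$.
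\end{proof}

\subsection{The Hard Direction}

\begin{lemma}\label{lem:hard}
$\dFD(f,g)\le 3d_I(f,g)$.
\end{lemma}

\begin{proof}
Let $(\phi,\psi)$ be an $\e$-interleaving and let $\delta>0$. Lemma~\ref{lem:selection}, applied to $\phi$ and to $\psi$, gives continuous maps $\Phi$ and $\Psi$. Put $r=2\e+\delta$.

Every $(x,y)\in C(\Phi,\Psi)$ has a \emph{witness} of width at most $r$, that is, a piece $A$ with
\[
x\in A,\qquad y\in\phi A,\qquad w(A)\le r .
\]
If $y=\Phi(x)$, Lemma~\ref{lem:selection} provides one. If $x=\Psi(y)$, it provides a piece $B$ with $y\in B$, $x\in\psi B$ and $w(B)\le\delta$. Then $A=\psi B$ is a witness, because $w(A)\le r$ by (I1) and $B\le\phi A$ by (I3).

Now let $(x,y),(x',y')\in C(\Phi,\Psi)$ have such witnesses $A,A'$. If $A$ lies over $I$, then $f(x)\in I$ and $g(y)\in I^\e$, so
\begin{equation}\label{eq:values}
|f(x)-g(y)|\le r+\e .
\end{equation}
Let $P$ be any piece containing $x$ and $x'$, and let $Q=(A\vee P)\vee A'$. By (I2), the piece $\phi Q$ contains both $y$ and $y'$. By \eqref{eq:join} and (I1), its width is at most $w(P)+2r+2\e$. Taking the infimum over $P$ and using \eqref{eq:df}, we get
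\begin{equation}\label{eq:dist}
d_g(y,y')\le d_f(x,x')+2(r+\e).
\end{equation}
By symmetry, \eqref{eq:dist} also holds with the two graphs exchanged. Together with \eqref{eq:values}, this gives $\dFD(f,g)\le r+\e=3\e+\delta$. Let $\delta\to0$ and take the infimum over $\e$.
\end{proof}

The two lemmas give the theorem of Bauer, Munch and Wang in its sharp form, which contains the bound $\dFD\le 7d_I$ of their preprint.

\begin{theorem}\label{thm:main}
All Reeb graphs $(\X,f)$ and $(\Y,g)$ satisfy
\[
d_I(f,g)\le\dFD(f,g)\le 3\,d_I(f,g).
\]
In particular, the two metrics are strongly equivalent.
\end{theorem}

\section{Consequences for the Bottleneck Distance}
\label{sec:bottleneck}

Write $\mathrm{Dg}_0$ for the ordinary persistence diagram in degree $0$, $\mathrm{ExDg}_1$ for the extended diagram in degree $1$, and $d_B$ for the bottleneck distance; see \cite{EH}. Bauer, Ge and Wang \cite{BGW} proved that any two Reeb graphs satisfy
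\[
d_B(\mathrm{Dg}_0(f),\mathrm{Dg}_0(g))\le\dFD(f,g),\qquad
d_B(\mathrm{ExDg}_1(f),\mathrm{ExDg}_1(g))\le3\,\dFD(f,g).
\]
As in \cite{BMW}, Theorem~\ref{thm:main} transfers these bounds to the interleaving distance.

\begin{corollary}
All Reeb graphs $(\X,f)$ and $(\Y,g)$ satisfy
\[
d_B(\mathrm{Dg}_0(f),\mathrm{Dg}_0(g))\le3\,d_I(f,g),\qquad
d_B(\mathrm{ExDg}_1(f),\mathrm{ExDg}_1(g))\le9\,d_I(f,g).
\]
\end{corollary}

Sharper stability bounds have since been obtained by algebraic methods \cite{BL,Bjerkevik}.

\section{Discussion}

The proof shows where the constant comes from. Ignoring $\delta$, each of the two witnesses contributes $2\e$ to the width, and applying $\phi$ contributes another $2\e$. The total $6\e$ is halved in the definition of $D$. By \cite{BBF}, no argument can do better.

Nothing is lost by bypassing the functional contortion distance. Suppose that $x=\Psi(y)$, and let $A,A'$ be witnesses of width at most $r$ for $(x,y)$ and $(x,\Phi(x))$. Both lie over intervals containing $f(x)$. Hence $\phi(A\vee A')$ connects $y$ to $\Phi(x)$ through points whose values are within $3\e+\delta$ of $f(x)$. This and the symmetric statement are the conditions defining a $(3\e+\delta)$-contortion pair in \cite{BBF}, so their bound of $3d_I$ on that distance follows as well.

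Finally, the proof never uses monotonicity on edges, and it uses the dimension of the graphs only in Lemma~\ref{lem:selection}. For arbitrary spaces with continuous real valued functions, choosing $\Phi(x)\in\phi A$ for any piece $A\ni x$ of width $\delta$, and likewise $\Psi$, still gives \eqref{eq:values} and \eqref{eq:dist}. Thus the only obstacle to extending Theorem~\ref{thm:main} beyond graphs is the continuity of these choices.

\end{document}
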